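\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{df}[equation]{Definition}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}

\begin{document}

\title{Liftings Modulo All Powers of $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a variety over a perfect field $k$ of characteristic $p>0$
which lifts to $W_n(k)$ for every $n$. If $X$ is proper, it is known
to lift formally to $W(k)$. We show that this fails for smooth
threefolds and for normal affine varieties. For affine $X$ it becomes
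true under a uniform bound for the Gauss norms of the liftings. We
also prove that liftability to $\ZZ/p^3$ is undecidable.
\end{abstract}

\maketitle

\section*{Introduction}

The first smooth projective variety without a lifting to
characteristic zero was found by Serre \cite{Se}. Vakil \cite{V}
showed that the obstruction may appear arbitrarily late: a variety can
lift modulo $p^n$ and not modulo $p^{n+1}$. We consider the question
whether an obstruction has to appear at a finite stage at all.

Let $R$ be a complete noetherian local ring, possibly artinian, with
maximal ideal $\mm$ and residue field $k$ of characteristic $p>0$. The
letter $R$ will always denote such a ring. We set $R_n=R/\mm^n$. We
say that a $k$-scheme $X$ \emph{lifts over} $R$ if there are flat
$R_n$-schemes $X_n$ with
\begin{displaymath}
   X_1=X, \qquad X_{n+1}\otimes_{R_{n+1}}R_n\cong X_n .
\end{displaymath}
For a scheme $X$ over $\FF_p$ this is understood to refer to
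$X\otimes k$.

Let $k$ be perfect and let $X$ be of finite type over $k$. Assume that
$X$ lifts over $W_n(k)$ for every $n$, where no compatibility between
these liftings is required. Does $X$ lift over $W(k)$?

The answer is yes if $X$ is proper, or affine with isolated
singularities. In these cases the deformation functor has a hull
\cite{S1}, and the strong approximation theorem \cite{G}, \cite{PP}
applies to its equations. In general there is no hull. Moreover
Spivakovsky \cite{Sp} showed that strong approximation can fail for
the completion along an ideal which is not maximal. We know of no
earlier answer for general $X$, and we prove that the answer is no
(see Corollary \ref{main}):

\smallskip

\emph{For every prime $p$ there is a smooth quasi-projective threefold
$Y$ over $\FF_p$ which lifts over $\ZZ/p^n$ for all $n$, but over no
ring $R$ in which $p$ is not nilpotent. There is a normal affine
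variety $Z$, smooth outside a curve, with the same two properties.}

\smallskip

In particular ramified liftings to characteristic zero do not exist
either. The dimension of $Y$ and the dimension of the singular locus
of $Z$ are the smallest possible. The variety $Z$ is the union of two
affine open sets which lift over $\ZZ_p$. Hence liftability is not a
local property of affine varieties.

For affine $X$ the missing condition is a bound on degrees (see
Corollary \ref{criterion}). Suppose that the equations of the liftings
over $W_n(k)$, and the relations between them, can be chosen such that
\begin{displaymath}
   \ord_p a-\varepsilon e\geq -C
\end{displaymath}
for each coefficient $a$ of a monomial of degree $e$, with
$\varepsilon>0$ and $C$ independent of $n$. Then, and only then, $X$
lifts over $W(k)$.

Liftability of an affine $\FF_p$-scheme over $\ZZ/p^2$ is a linear
problem and can be decided by an algorithm, compare \cite{Z}. We show
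that there is no such algorithm for $\ZZ/p^n$ with $n\geq 3$, nor for
$\ZZ_p$ (see Corollary \ref{undecidable}). The affine schemes which
lift over $\ZZ_p$ are nevertheless recursively enumerable. Those which
lift over all $\ZZ/p^n$ are not (see Corollary \ref{complete}).

The negative results come from one construction. It turns the problem
of lifting a solution of polynomial equations from $\FF_p[x]$ to
restricted power series over $R$ into the problem of lifting a
threefold (see Proposition \ref{universal}). As in the work of Mn\"ev
\cite{Mn} and Vakil, the equations are first encoded by points and
lines. Blowing up such configurations was used by Achinger and
Zdanowicz \cite{AZ} to obtain varieties which do not lift. Our
configurations move over the affine line and may degenerate. The
degenerate fibres cannot be discarded, because the problem is not
local. We therefore separate the points and lines in an auxiliary
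projective space before we blow them up.


\section{Gauss norms}

Let $k$ be a perfect field of characteristic $p$. We write $W=W(k)$,
$W_n=W_n(k)$ and $T=(T_1,\ldots,T_d)$. For any $R$ we denote by
$R\{T\}=\varprojlim R_n[T]$ the ring of restricted power series.

\begin{df}
Let $\varepsilon>0$, and let $f=\sum a_{\alpha}T^{\alpha}$ be an
element of $W\{T\}$ or of $W_n[T]$. Its Gauss norm is
\begin{displaymath}
   \gamma_{\varepsilon}(f)=\inf\{\ord_p a_{\alpha}-\varepsilon|\alpha|
   \;:\; a_{\alpha}\neq 0\}.
\end{displaymath}
For a vector or a matrix we take the minimum over the entries.
\end{df}

This is the form in which Gauss norms and their truncations are used
in \cite{DLZ}. The series with $\gamma_{\varepsilon}(f)>-\infty$ for
some $\varepsilon$ form the weak completion
$W[T]^{\dagger}\subset W\{T\}$ of \cite{MW}. For fixed $\varepsilon$
the series with $\gamma_{\varepsilon}(f)\geq 0$ form a $p$-adically
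closed subring. Reduction modulo $p^l$ does not decrease
$\gamma_{\varepsilon}$. For $f\in W_l[T]$ we have:
\begin{equation}\label{degree}
   \gamma_{\varepsilon}(f)\geq -C \quad\text{implies}\quad
   \deg f<(l+C)/\varepsilon .
\end{equation}

We need a case of Hensel's lemma for weakly complete algebras
\cite{MW}.

\begin{lemma}\label{hensel}
Let $z=(z_1,\ldots,z_r)$ be variables. Let $E\in W[T,z]^r$, and let
$E'$ be its Jacobian matrix with respect to $z$. Assume that there are
$z_0\in W[T]^r$ and a square matrix $M$ over $W[T]$ such that
\begin{displaymath}
   E(z_0)\equiv 0, \qquad M E'(z_0)\equiv 1 \pmod p .
\end{displaymath}
Then $E$ has a zero with components in $W[T]^{\dagger}$.
\end{lemma}

\begin{proof}
By Taylor's formula we have
\begin{displaymath}
   M E(z_0+ph)=p\,(h-a-pH(h)),
\end{displaymath}
where $a\in W[T]^r$ and where $H$ is a polynomial map over $W[T]$. The
matrix $M$ is invertible over $W\{T\}$. We substitute $h=a+g$. Then it
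suffices to find a fixed point of the map $g\mapsto pH(a+g)$ with
components in $W[T]^{\dagger}$.

This map has finitely many coefficients, and they lie in $pW[T]$. For
small $\varepsilon$ they therefore satisfy
$\gamma_{\varepsilon}\geq 0$. The iterates of $g=0$ converge
$p$-adically to a fixed point. They satisfy
$\gamma_{\varepsilon}\geq 0$, and so does their limit.
\end{proof}

\begin{prop}\label{bounded}
Let $P(y)=0$ be a finite system of polynomial equations with
coefficients in $W[T]$. The following are equivalent:
\begin{enumerate}
\item[1)] There is a solution in $W\{T\}$.
\item[2)] There is a solution in an \'etale $W[T]$-algebra $D$ with
  $D/pD=k[T]$.
\item[3)] There is a solution in $W[T]^{\dagger}$.
\item[4)] There are $\varepsilon>0$ and $C$ such that for each $n$
  there is a solution $y_n$ in $W_n[T]$ with
  $\gamma_{\varepsilon}(y_n)\geq -C$.
\end{enumerate}
\end{prop}

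\begin{proof}
The ring $W[T]$ is excellent. By Popescu's theorem (\cite{Pop},
\cite[Tag 0AH5]{St}) a system which is solvable in its $p$-adic
completion is solvable in its henselization along $(p)$. The latter is
the filtered colimit of the algebras $D$. Hence 1) implies 2).

Assume 2). We write $D=W[T,z]/(E)$ with as many equations as variables
$z$, such that $E'$ is invertible over $D$ (\cite[Tag 00U9]{St}). We
lift the images of $z$ and of $(E')^{-1}$ from $D/pD$ to $W[T]$, and
we lift the solution to $W[T,z]$. This gives vectors and matrices
$z_0,a,M,M_1$ over $W[T]$ and $E,y,N$ over $W[T,z]$ such that
\begin{equation}\label{certificate}
   E(z_0)=pa, \qquad ME'(z_0)=1+pM_1, \qquad P(y)=NE .
\end{equation}
We call any data which satisfy (\ref{certificate}) a certificate. If a
certificate exists, we substitute into $y$ the zero of $E$ given by
Lemma \ref{hensel}. This proves 3). Clearly 3) implies 1) and 4).

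It remains to construct a certificate from 4). Let $k^*$ be the
ultrapower of $k$ for a non-principal ultrafilter on $\mathbb{N}$. It
is a perfect field, and $W_l(k^*)$ is the ultrapower of $W_l(k)$. For
fixed $l$ the reductions modulo $p^l$ of the $y_n$, $n\geq l$, have
bounded degree by (\ref{degree}). Therefore they define a solution in
$W_l(k^*)[T]$. These solutions are compatible for varying $l$. Hence
1) holds over $k^*$, and there is a certificate over $W(k^*)$.

We fix the number of variables $z$ in this certificate and a bound for
the degrees of its entries. Then (\ref{certificate}) becomes a finite
system of polynomial equations over $W$ for the coefficients of the
entries. For each $l$ this system is solvable in $W_l(k^*)$, and hence
in $W_l(k)$. By Greenberg's theorem \cite{G} a system which is
solvable in all $W_l$ is solvable in $W$.
\end{proof}

Let $A=k[T]/(f_1,\ldots,f_r)$. We regard $f$ as a column vector. We
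choose a matrix $g$ over $k[T]$ whose rows generate the module of
relations among the $f_i$. A \emph{lifted presentation} over $W_n$ is
a pair $(F,G)$ with entries in $W_n[T]$ such that
\begin{equation}\label{presentation}
   F\equiv f, \quad G\equiv g \pmod p, \qquad GF=0 .
\end{equation}
The algebra $W_n[T]/(F)$ is flat over $W_n$ if and only if every
relation among the $f_i$ lifts to a relation among the $F_i$
(\cite[Part I, \S 3]{A}). Hence $\Spec A$ lifts over $W_n$ if and only
if it has a lifted presentation over $W_n$.

\begin{cor}\label{criterion}
The following are equivalent:
\begin{enumerate}
\item[1)] $\Spec A$ lifts over $W$.
\item[2)] There is a flat $W$-algebra of finite type with reduction $A$.
\item[3)] There are $\varepsilon>0$ and $C$ such that for each $n$
  there is a lifted presentation $(F,G)$ over $W_n$ with
  $\gamma_{\varepsilon}(F)\geq -C$ and $\gamma_{\varepsilon}(G)\geq -C$.
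\end{enumerate}
\end{cor}

\begin{proof}
We choose liftings $\tilde f$ and $\tilde g$ to $W[T]$ and consider
the system
\begin{equation}\label{system}
   (\tilde g+py')(\tilde f+py)=0
\end{equation}
in the unknowns $y,y'$. Up to a change of $C$, condition 3) is
condition 4) of Proposition \ref{bounded} for this system.

Assume 1), and let $A_n$ be compatible flat liftings of $A$. We choose
compatible surjections $W_n[T]\rightarrow A_n$ which lift the given
one. Their kernels $I_n$ are flat over $W_n$, and
$I_{n+1}/p^nI_{n+1}=I_n$. Therefore $f$ lifts to compatible systems of
generators of the $I_n$. The same argument applies to the modules of
relations and to $g$. Hence (\ref{system}) is solvable in $W\{T\}$,
and 3) follows.

Assume 3). Then (\ref{system}) has a solution in an algebra $D$ as in
Proposition \ref{bounded}. We set $\tilde A=D/(\tilde f+py)$. Since
$D/p^nD=W_n[T]$, the algebra $\tilde A/p^n\tilde A$ is flat over $W_n$
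for all $n$. The $p$-power torsion of the noetherian ring $\tilde A$
is killed by some $p^e$. If $pa=0$, flatness over $W_{e+1}$ gives
$a=p^eb$. Then $b$ is torsion, and so $a=0$. This proves 2), which
obviously implies 1).
\end{proof}

{\bf Example:} The bound in Proposition \ref{bounded} cannot be
omitted. We take a single variable $x$ and consider the following
equations for $u,v,w$:
\begin{equation}\label{example}
   u^2-xuv+pv^2=0, \qquad v=p+(x-1)w .
\end{equation}
The first one is modelled on Spivakovsky's example \cite{Sp}. The
second one excludes $v=0$. We call a solution \emph{small} if $u,v,w$
reduce to zero modulo the maximal ideal of the coefficient ring.

\begin{lemma}\label{exlemma}
The equations (\ref{example}) have the following properties.
\begin{enumerate}
\item[1)] There are small solutions in the $p$-adic completions of
  $\ZZ_p[x,1/x]$ and of $\ZZ_p[x,1/(x-1)]$.
\item[2)] Let $n$ be given. For all large $N$ there is a small
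  solution in $(\ZZ/p^n)[x]$ with $v=px^N$.
\item[3)] Let $O$ be a complete discrete valuation ring of mixed
  characteristic $(0,p)$. The first equation has no solution in
  $O[[x]]$ with $v\neq 0$.
\item[4)] If $p$ is not nilpotent in $R$, there is no solution in
  $R\{x\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Hensel's lemma the completion of $\ZZ_p[x,1/x]$ contains an element
$z$ with $z^2-xz+p=0$. For 1) we take $(pz,p,0)$ and
$(0,0,-p/(x-1))$.

Modulo $p^n$ the element $z$ is a Laurent polynomial, so that $x^Nz$
is a polynomial for large $N$. For 2) we take
\begin{displaymath}
   u=px^Nz, \qquad v=px^N, \qquad w=p(1+x+\ldots+x^{N-1}).
\end{displaymath}

For 3) we enlarge $O$ such that it contains an element $a$ with
$a^2=4p$. Then $a$ is a non-zero element of the maximal ideal, and
$O[[x]]=O[[x-a]]$. The first equation gives
\begin{displaymath}
   (2u-xv)^2=(x-a)(x+a)v^2 .
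\end{displaymath}
If $v\neq 0$, the right hand side has odd order in $x-a$. This is
impossible.

If $p$ is not nilpotent, we choose a prime ideal $\mathfrak{q}$ of $R$
with $p\notin\mathfrak{q}$. The local domain $R/\mathfrak{q}$ is not a
field, and hence it is dominated by a ring $O$ as in 3). A solution in
$R\{x\}$ gives a solution in $O\{x\}\subset O[[x]]$. It satisfies
$v(1)=p\neq 0$, which contradicts 3).
\end{proof}


\section{Configurations}

Let $\Lambda$ be a finitely generated commutative ring and let
$c:\Lambda\rightarrow\FF_p[x]$ be a homomorphism. From now on $k$ is
the residue field of $R$. It need not be perfect.

\begin{df}
We say that $c$ lifts over $R$ if the induced homomorphism
$\Lambda\rightarrow k[x]$ lifts to a ring homomorphism
$\Lambda\rightarrow R\{x\}$.
\end{df}

Each lifting of $x$ is the image of $x$ under an $R$-automorphism of
$R\{x\}$ which is the identity modulo $\mm$. If $\Lambda$ is a
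$\ZZ[x]$-algebra and $c$ is $\ZZ[x]$-linear, we may therefore require
the lifting to be $\ZZ[x]$-linear.

We introduce a generator for each intermediate result in the
evaluation of the defining equations of $\Lambda$. This gives a
presentation with generators $t_0,\ldots,t_r$, with the relations
$t_0=0$ and $t_1=1$, and with a finite list of relations of the form
\begin{equation}\label{relation}
   t_e=t_mt_a+t_b .
\end{equation}
We include in this list, for all indices, the trivial relations
\begin{displaymath}
   t_b=t_mt_0+t_b, \quad t_b=t_0t_a+t_b, \quad
   t_m=t_mt_1+t_0, \quad t_a=t_1t_a+t_0 .
\end{displaymath}
Let $\xi,\eta,\zeta$ be the coordinates on $\Lambda^3$. For
$0\leq a,b,m\leq r$ we consider the vectors and linear forms
\begin{equation}\label{standard}
\begin{array}{lll}
 q_{ab}=(t_a,t_b,1), & q_m=(1,t_m,0), & q_{\infty}=(0,1,0),\\[1mm]
 h_{mb}=\eta-t_m\xi-t_b\zeta, & h_a=\xi-t_a\zeta, & h_{\infty}=\zeta .
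\end{array}
\end{equation}
We denote these two families by $(q_i)_{i\in I}$ and $(h_j)_{j\in J}$.
Members with different indices are allowed to coincide. We call
$(i,j)$ a \emph{flag} if it is the pair of indices of one of
\begin{displaymath}
   (q_m,h_{\infty}),\quad (q_{\infty},h_{\infty}),\quad
   (q_{ab},h_a),\quad (q_{\infty},h_a),\quad (q_m,h_{mb}),
\end{displaymath}
or of $(q_{ae},h_{mb})$ for a relation (\ref{relation}) in our list.
For each flag we have $h_j(q_i)=0$.

The next lemma is the classical construction of coordinates in a
projective plane. It needs no assumption of general position.

\begin{lemma}\label{staudt}
Assume that there are vectors $\tilde q_i$ and linear forms
$\tilde h_j$ over $R\{x\}$ which lift $c(q_i)$ and $c(h_j)$, such that
$\tilde h_j(\tilde q_i)=0$ for all flags. Then $c$ lifts over $R$.
\end{lemma}

\begin{proof}
We consider vectors and forms up to units. If the cross product of two
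vectors is unimodular, it is the only unimodular form which vanishes
on both. The same holds with vectors and forms interchanged.

After a change of coordinates which is the identity modulo $\mm$, we
may assume that $\tilde q_0,\tilde q_{\infty},\tilde q_{00}$ is the
standard basis and that $\tilde q_{11}=(1,1,1)$. It follows that
$\tilde h_{\infty}=\zeta$ and $\tilde h_{10}=\eta-\xi$. The last form
vanishes on $\tilde q_{aa}$. Hence
\begin{displaymath}
   \tilde q_{aa}=(\tau_a,\tau_a,1),
\end{displaymath}
where $\tau_a$ lifts $c(t_a)$. We have $\tau_0=0$ and $\tau_1=1$.

We claim that all $\tilde q_i$ and $\tilde h_j$ are given by
(\ref{standard}) with $\tau$ in place of $t$. We go through the
following table from left to right:
\begin{displaymath}
\begin{array}{c|c|c|c|c|c}
 h_a & h_{0b} & q_{ab} & h_{m0} & q_m & h_{mb}\\ \hline
 q_{aa},\,q_{\infty} & q_{bb},\,q_0 & h_a,\,h_{0b} &
 q_{00},\,q_{1m} & h_{m0},\,h_{\infty} & q_m,\,q_{0b}
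\end{array}
\end{displaymath}
In each column the upper entry forms a flag with both lower entries,
and for these the claim is already known. Their cross product is, up
to sign, the expression (\ref{standard}) for the upper entry, which is
unimodular. This proves the claim.

The flag attached to (\ref{relation}) now gives
$\tau_e=\tau_m\tau_a+\tau_b$. Therefore $t_a\mapsto\tau_a$ is a
lifting of $c$.
\end{proof}

We attach a smooth projective $\Lambda$-scheme to the configuration.
Let $\PP^N$ be the projective space with one coordinate point $e_i$
for each $i\in I$ and one coordinate point $e_{ij}$ for each flag. For
$i\in I$ let $L_i$ be the linear span of $e_i$ and the points
$e_{ij}$. For $j\in J$ let $M_j$ be the linear span of the points
$e_{ij}$. The $L_i$ are pairwise disjoint, and so are the $M_j$. The
intersection $L_i\cap M_j$ is the point $e_{ij}$ if $(i,j)$ is a flag,
and it is empty otherwise.

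In $\PP^2_{\Lambda}\times_{\Lambda}\PP^N_{\Lambda}$ we consider the
closed subschemes
\begin{displaymath}
   C_j=\{h_j=0\}\times M_j, \qquad C'_i=\{q_i\}\times L_i .
\end{displaymath}
They are smooth over $\Lambda$ and of codimension at least $2$. For a
flag, the scheme $C'_i\cap C_j$ is the section $(q_i,e_{ij})$, because
$h_j(q_i)=0$. In all other cases it is empty.

We first blow up the disjoint union of the $C_j$. The result contains
as a closed subscheme the strict transform $C''_i$ of $C'_i$, which is
the blow-up of $L_i$ in the points $e_{ij}$. The $C''_i$ are smooth
over $\Lambda$ and pairwise disjoint. We blow up their union and
obtain a scheme $\mathcal{X}$. Since all centres are smooth over
$\Lambda$, the scheme $\mathcal{X}$ is smooth and projective over
$\Lambda$, and the construction commutes with base change. We set
\begin{equation}\label{defX}
   X=\mathcal{X}\otimes_{\Lambda,c}\FF_p[x].
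\end{equation}
This is a smooth variety over $\FF_p$ of dimension $N+3\geq 4$.

\begin{lemma}\label{sections}
Let $(V_n)$ be a lifting over $R$ of a $k$-scheme $V$ of finite type.
Let $\mathcal{L}_n$ be compatible line bundles on the $V_n$ with
$H^1(V,\mathcal{L}_1)=0$. Then $H^0(V_n,\mathcal{L}_n)$ is flat over
$R_n$, and
\begin{displaymath}
   H^0(V_{n+1},\mathcal{L}_{n+1})\otimes R_n=H^0(V_n,\mathcal{L}_n).
\end{displaymath}
\end{lemma}

\begin{proof}
By induction on the length we have
$H^1(V_n,\mathcal{L}_n\otimes Q)=0$ for each finite $R_n$-module $Q$.
Hence the functor $Q\mapsto H^0(V_n,\mathcal{L}_n\otimes Q)$ is exact.
A presentation of $Q$ shows that it coincides with
$Q\mapsto H^0(V_n,\mathcal{L}_n)\otimes Q$. Both assertions follow.
\end{proof}

\begin{prop}\label{blowup}
The variety $X$ of (\ref{defX}) satisfies $H^0(X,\OO)=\FF_p[x]$ and
$H^l(X,\OO)=0$ for $l>0$. It lifts over $R$ if and only if $c$ lifts
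over $R$.
\end{prop}

\begin{proof}
If $c$ lifts, then the schemes $\mathcal{X}\otimes_{\Lambda}R_n[x]$
form a lifting of $X$.

For the other assertions we extend the ground field to $k$ and set
$B=k[x]$. We write $q_i$ and $h_j$ for $c(q_i)$ and $c(h_j)$. Let $H$
be the inverse image of $\OO_{\PP^2}(1)$ on $X$. Let $D_j$ be the
inverse image of the exceptional divisor over $C_j$, and let $D'_i$ be
the exceptional divisor over $C''_i$. We claim that the following line
bundles have no higher cohomology, and that their sections are as
indicated:
\begin{equation}\label{table}
\begin{array}{l|l}
 \OO,\;\OO(D_j),\;\OO(D'_i) & B\\
 H & B\xi\oplus B\eta\oplus B\zeta\\
 H(-D_j) & Bh_j\\
 H(-D'_i) & \text{the linear forms vanishing on } q_i\\
 H(-D_j-D'_i),\;\;(i,j)\text{ a flag} & Bh_j
\end{array}
\end{equation}

Let $\pi$ be the blow-up of a smooth variety in a smooth centre, and
let $E$ be the exceptional divisor over a component $C$ of the centre.
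Then $R\pi_*\OO=\OO$, and $R\pi_*\OO(-E)$ is the ideal sheaf of $C$.
If $C$ has codimension at least $2$, we also have
$R\pi_*\OO(E)=\OO$. This gives the first two lines.

The cohomology of $H$ on $C_j$ is $B^2$, and on $C''_i$ it is $B$,
both in degree $0$. The restriction maps from $B^3$ are surjective.
This gives the third and fourth lines. For a flag, the cohomology of
the restriction of $H(-D_j)$ to $C''_i$ is the cohomology of the ideal
sheaf of $e_{ij}$ in $L_i$. It vanishes in all degrees. Hence the last
line follows from the third.

Now let $(X_n)$ be a lifting of $X$. Since $H^2(X,\OO)=0$, the bundles
$H$, $\OO(D_j)$ and $\OO(D'_i)$ extend to compatible systems of line
bundles $\mathcal{H}$, $\mathcal{D}_j$ and $\mathcal{D}'_i$ on the
$X_n$. We lift the other bundles in (\ref{table}) by taking tensor
products. We denote by $\Gamma$ the projective limit of the global
sections on the $X_n$.

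By Lemma \ref{sections} all sections in (\ref{table}) lift. A map of
flat $R_n$-modules is bijective if it is bijective modulo $\mm$.
Therefore a lifting of $x$ identifies $\Gamma(\OO)$ with $R\{x\}$. For
the same reason any lifting of a basis of a module in (\ref{table}) is
a basis over $R\{x\}$. We lift $\xi,\eta,\zeta$ and identify
$\Gamma(\mathcal{H})$ with the module of linear forms on $R\{x\}^3$.
We also choose liftings $s_j\in\Gamma(\mathcal{D}_j)$ and
$s'_i\in\Gamma(\mathcal{D}'_i)$ of the canonical sections.

Let $\beta_j$ be a generator of
$\Gamma(\mathcal{H}\otimes\mathcal{D}_j^{-1})$ which lifts $h_j$. We
set $\tilde h_j=s_j\beta_j$. The forms which vanish on $q_i$ have a
basis with cross product $q_i$. We lift this basis to
$\Gamma(\mathcal{H}\otimes(\mathcal{D}'_i)^{-1})$ and multiply it by
$s'_i$. Let $\tilde q_i$ be the cross product of the two linear forms
obtained in this way. It lifts $q_i$, and every form in
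\begin{equation}\label{annihilator}
   s'_i\,\Gamma(\mathcal{H}\otimes(\mathcal{D}'_i)^{-1})
\end{equation}
vanishes on it.

Let $(i,j)$ be a flag. By the last line of (\ref{table}) we can lift
$h_j$ to a section $\theta$ of
$\mathcal{H}\otimes\mathcal{D}_j^{-1}\otimes(\mathcal{D}'_i)^{-1}$.
Then $s'_i\theta=\lambda\beta_j$, where $\lambda\in R\{x\}$ reduces to
$1$ and is therefore a unit. We obtain
\begin{displaymath}
   \lambda\tilde h_j=s'_i(s_j\theta).
\end{displaymath}
Hence $\tilde h_j$ lies in (\ref{annihilator}), and
$\tilde h_j(\tilde q_i)=0$. We conclude by Lemma \ref{staudt}.
\end{proof}


\section{Threefolds and cones}

We pass from $X$ to a threefold by hypersurface sections, and from
there to an affine cone. We denote the tangent bundle of a smooth
variety $V$ by $\Theta_V$.

\begin{lemma}\label{vanishing}
Let $V$ be a smooth variety over $\FF_p$ of dimension $d+1$ which is
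projective over $B=\FF_p[x]$. Let $L$ be very ample over $B$ and let
$\mathcal{E}$ be a vector bundle on $V$. Then there is $m_0$ such that
for $m\geq m_0$
\begin{displaymath}
   H^l(V,\mathcal{E}\otimes L^m)=0 \quad (l>0), \qquad
   H^l(V,\mathcal{E}\otimes L^{-m})=0 \quad (l<d).
\end{displaymath}
\end{lemma}

\begin{proof}
The first assertion is Serre's vanishing theorem. We apply it also to
$\mathcal{E}^{\vee}\otimes\omega_V$. The relative dualizing complex of
$V$ over $B$ is $\omega_V[d]$. For large $m$ Grothendieck duality
therefore gives
\begin{displaymath}
   H^l(V,\mathcal{E}\otimes L^{-m})=\Ext^{l-d}_B
   (H^0(V,\mathcal{E}^{\vee}\otimes\omega_V\otimes L^m),B).
\end{displaymath}
This is zero for $l<d$.
\end{proof}

The next lemma is a form of Horikawa's costability theorem \cite{H}.
The one after it follows Schlessinger's treatment of cones \cite{S2}.
We give the proofs because our varieties are not proper. In both we
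write $\mathfrak{a}=\mm^n/\mm^{n+1}$.

\begin{lemma}\label{divisor}
Let $V$ be a smooth separated $k$-scheme of finite type and let
$Y\subset V$ be a smooth divisor with $H^2(V,\Theta_V(-Y))=0$. If $Y$
lifts over $R$, then so does $V$.
\end{lemma}

\begin{proof}
Let $(Y_n)$ be a lifting of $Y$. We construct by induction compatible
liftings $V_n$ together with morphisms $Y_n\rightarrow V_n$ which lift
the inclusion.

Over an affine open set of $V$ we can extend $V_n$ to a smooth
$R_{n+1}$-scheme. By smoothness the morphism then extends to
$Y_{n+1}$. Any two such local extensions of $V_n$ are isomorphic.
Under an isomorphism the two morphisms from $Y_{n+1}$ differ by a
section of $\Theta_V|_Y\otimes\mathfrak{a}$. This section lifts to
$\Theta_V\otimes\mathfrak{a}$, and so we can choose the isomorphism to
be compatible with the morphisms. The compatible automorphisms are the
sections of $\Theta_V(-Y)\otimes\mathfrak{a}$. Hence the obstruction
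to gluing the local extensions lies in
$H^2(V,\Theta_V(-Y))\otimes\mathfrak{a}=0$.
\end{proof}

\begin{lemma}\label{cone}
Let $Y$ be a smooth separated $k$-scheme of finite type and let $M$ be
a line bundle such that
\begin{displaymath}
   H^1(Y,M^e)=H^1(Y,\Theta_Y\otimes M^e)=0 \quad\text{for all } e\neq 0.
\end{displaymath}
If the $\mathbb{G}_m$-torsor $U=\Spec_Y\bigoplus_{e\in\ZZ}M^e$ lifts
over $R$ as a scheme, then so does $Y$.
\end{lemma}

\begin{proof}
Let $\mathcal{E}$ be the sheaf of infinitesimal automorphisms of the
pair $(Y,M)$. It is an extension of $\Theta_Y$ by $\OO_Y$. The direct
image of $\Theta_U$ under the affine morphism $U\rightarrow Y$ is
$\bigoplus_{e\in\ZZ}\mathcal{E}\otimes M^e$. Therefore the map
\begin{equation}\label{weight}
   H^l(Y,\mathcal{E})\rightarrow H^l(U,\Theta_U)
\end{equation}
is injective for $l=2$ and bijective for $l=1$.

Let $(U_n)$ be a lifting of $U$. Assume that we have identified $U_n$
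with the torsor of a lifting $(Y_n,M_n)$ of the pair. The obstruction
to extending this pair over $R_{n+1}$ lies in
$H^2(Y,\mathcal{E})\otimes\mathfrak{a}$. Its image under
(\ref{weight}) is the obstruction to extending $U_n$, as one sees by
using an affine covering of $Y$ and its inverse image in $U$. This
image is zero, and so the pair extends.

The extensions of the pair form a torsor under
$H^1(Y,\mathcal{E})\otimes\mathfrak{a}$, and those of $U_n$ form a
torsor under $H^1(U,\Theta_U)\otimes\mathfrak{a}$. The map between
them is equivariant with respect to (\ref{weight}). Hence we can
choose $(Y_{n+1},M_{n+1})$ such that its torsor is $U_{n+1}$, and the
induction continues.
\end{proof}

\begin{prop}\label{universal}
Let $\Lambda$ be a finitely generated ring and let
$c:\Lambda\rightarrow\FF_p[x]$ be a homomorphism. There are a smooth
geometrically connected threefold $Y$ over $\FF_p$, projective over
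$\FF_p[x]$, and a normal affine variety $Z$ of dimension $4$ with a
morphism to $\Spec\FF_p[x]$, such that $Z$ is smooth over $\FF_p$
outside a curve and the following holds.
\begin{enumerate}
\item[1)] For every $R$, if one of $c$, $Y$, $Z$ lifts over $R$, then
  all three do.
\item[2)] Let $g\in\ZZ[x]$ be monic. If $c$ lifts to a homomorphism
  into the $p$-adic completion of $\ZZ_p[x,1/g]$, then the open sets
  $g\neq 0$ of $Y$ and $Z$ lift over $\ZZ_p$.
\item[3)] Equations for $Y$ and $Z$ can be computed from a
  presentation of $\Lambda$ and from $c$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $X$ be the variety (\ref{defX}), and let $L$ be very ample over
$\FF_p[x]$. By the Segre map, $L$ is the restriction of $\OO(1)$ under
a locally closed embedding of $X$ into a projective space over
$\FF_p$. We construct a descending chain of smooth closed subvarieties
$V$ of $X$, beginning with $X$ itself, such that
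\begin{equation}\label{connected}
   H^0(V,\OO)=\FF_p[x], \qquad H^1(V,\OO)=0 .
\end{equation}

Assume that $\dim V\geq 4$. By Lemma \ref{vanishing} we have for large
$m$
\begin{equation}\label{step}
   H^1(V,L^m)=0, \quad H^2(V,\Theta_V\otimes L^{-m})=0, \quad
   H^l(V,L^{-m})=0 \;\;(l\leq 2).
\end{equation}
A smooth quasi-projective variety over a finite field has smooth
hypersurface sections of every large degree
(\cite[Theorem 1.1]{Poo}). We take such a section of degree $m$ as the
next member of the chain. It satisfies (\ref{connected}) by the last
condition in (\ref{step}). The chain ends with a threefold $Y$, which
is geometrically connected by (\ref{connected}).

By Lemma \ref{vanishing} with $d=2$, a large power $M$ of $L|_Y$
satisfies the assumption of Lemma \ref{cone}. We set
\begin{displaymath}
   Z=\Spec\bigoplus_{e\geq 0}H^0(Y,M^e).
\end{displaymath}
This ring is the normalization of the homogeneous coordinate ring of
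$(Y,M)$ over $\FF_p[x]$. The vertex of $Z$ is an affine line. Its
complement is the torsor $U$, which is smooth.

We prove 1). The vanishing statements remain true over $k$. If $Z$
lifts, then so does its open subscheme $U$, and $Y$ lifts by Lemma
\ref{cone}. If $Y$ lifts, we go up the chain by Lemma \ref{divisor}
and (\ref{step}). Hence $X$ lifts, and $c$ lifts by Proposition
\ref{blowup}.

Assume that $c$ lifts. Then $X$ lifts, and $L$ lifts with it because
$H^2(X,\OO)=0$. We go down the chain. At each step the section of
$L^m$ lifts by Lemma \ref{sections} and (\ref{step}). Its zero scheme
is flat over $R_n$, since the section is a non-zero divisor modulo
$\mm$. We obtain a lifting $(Y_n,M_n)$ of $(Y,M)$. We have
$H^1(Y,M^e)=0$ for all $e\geq 0$. By Lemma \ref{sections} the algebras
$\bigoplus_{e\geq 0}H^0(Y_n,M_n^e)$ therefore define a lifting of $Z$.

For 2) we pull back $\mathcal{X}$ to the rings $(\ZZ/p^n)[x,1/g]$ and
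repeat the last paragraph. This is possible because cohomology
commutes with the localization at $g$.

For 3) we note that blow-ups, projective embeddings and normalizations
over $\FF_p$ can be computed with Gr\"obner bases. A number $m_0$ as
in Lemma \ref{vanishing} can be read off from finite free resolutions
of graded modules which represent $\mathcal{E}$ and
$\mathcal{E}^{\vee}\otimes\omega_V$. A smooth hypersurface section is
found by applying the Jacobian criterion to the forms of degree
$m_0, m_0+1,\ldots$ in turn.
\end{proof}

\begin{cor}\label{main}
For each prime $p$ there are a smooth quasi-projective threefold $Y$
and a normal affine variety $Z$ over $\FF_p$, smooth outside a curve,
which lift over a ring $R$ if and only if $p$ is nilpotent in $R$. In
particular they lift over $\ZZ/p^n$ for all $n$, and not over $\ZZ_p$.

The variety $Z$ is the union of two affine open sets, each of which is
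the reduction of a flat affine $\ZZ_p$-scheme of finite type.
\end{cor}

\begin{proof}
Let $\Lambda$ be the quotient of $\ZZ[x,u,v,w]$ by the equations
(\ref{example}). Let $c$ be the $\ZZ[x]$-linear homomorphism which
sends $u,v,w$ to $0$. Then $c$ lifts over $R$ if and only if
(\ref{example}) has a small solution in $R\{x\}$. By parts 2) and 4)
of Lemma \ref{exlemma} this is the case exactly if $p$ is nilpotent in
$R$. We take $Y$ and $Z$ from Proposition \ref{universal}.

By part 1) of the lemma the open sets $x\neq 0$ and $x\neq 1$ of $Z$
lift over $\ZZ_p$. The last assertion follows from Corollary
\ref{criterion}.
\end{proof}

{\bf Remark:} Extension of the ground field gives examples over every
perfect field of characteristic $p$. There is no smooth variety of
dimension at most $2$ with these properties. Indeed, the proper case
was recalled in the introduction. If $V$ is smooth and connected of
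dimension at most $2$ and not proper, then $H^2(V,\Theta_V)=0$ by
Lichtenbaum's theorem \cite{K}, so that $V$ lifts over every $R$. As
also recalled there, the singular locus of an affine example cannot be
finite. We have not determined the smallest dimension of an affine
example.

\smallskip

We turn to questions of decidability. Let a finite system of
polynomial equations over $\FF_p[x]$ be given. After adding unknowns
we may assume that the equations have degree at most $2$. We lift them
to polynomials $Q_j(y_1,\ldots,y_r)$ of degree at most $2$ over
$\ZZ[x]$. Then the following equations for $v_1,\ldots,v_r$ and $s_j$
have coefficients in $\ZZ[x]$:
\begin{equation}\label{scaled}
   p^2Q_j(v_1/p,\ldots,v_r/p)=p^2s_j .
\end{equation}
Modulo $p$ they have the solution $v_i=s_j=0$. A lifting of this
solution to $(\ZZ/p^n)[x]$ has the form $v_i=py_i$, $s_j=p\sigma_j$.
For $n\geq 3$ the equations (\ref{scaled}) then imply
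$Q_j(y)\equiv 0$ modulo $p$. Conversely, if $y_i\in\ZZ[x]$ satisfy
these congruences, then $v_i=py_i$ and $s_j=Q_j(y)$ is a lifting to
$\ZZ[x]$.

\begin{cor}\label{undecidable}
Let $p$ be a prime, and let $R=\ZZ_p$ or $R=\ZZ/p^n$ with $n\geq 3$.
There is no algorithm which decides whether a smooth quasi-projective
threefold over $\FF_p$ lifts over $R$. The same holds for normal
affine varieties of dimension $4$.
\end{cor}

\begin{proof}
Let $\Lambda$ be the $\ZZ[x]$-algebra defined by (\ref{scaled}), and
let $c$ be the zero solution. We have just seen that $c$ lifts over
$R$ if and only if the given system is solvable in $\FF_p[x]$. By
Denef's theorem \cite{Den} the solvability of polynomial equations in
$\FF_p[x]$ is undecidable. We apply Proposition \ref{universal}.
\end{proof}

The condition $n\geq 3$ is necessary in the affine case. Modulo $p^2$
the equations (\ref{system}) are linear equations over $\FF_p[T]$, and
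these can be solved with Gr\"obner bases.

\begin{cor}\label{complete}
Consider finitely generated $\FF_p$-algebras $A$, given by generators
and relations. The set of those for which $\Spec A$ lifts over $\ZZ_p$
is recursively enumerable. The set of those for which $\Spec A$ lifts
over $\ZZ/p^n$ for all $n$ is $\Pi^0_2$-complete. In particular it is
not recursively enumerable.
\end{cor}

\begin{proof}
We choose the system (\ref{system}) with coefficients in $\ZZ[T]$. By
the proofs of Proposition \ref{bounded} and Corollary \ref{criterion},
$\Spec A$ lifts over $\ZZ_p$ if and only if this system has a
certificate (\ref{certificate}). For a fixed number of variables and a
fixed bound on the degrees, this asks for a solution in $\ZZ_p$ of
polynomial equations with integer coefficients. That question is
decidable \cite{N}. The first assertion follows.

The second set is $\Pi^0_2$, because it is defined by the condition
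that for each $n$ there exists a lifted presentation
(\ref{presentation}). Let $(S_e)_{e\geq 0}$ be the standard
enumeration of the recursively enumerable subsets of $\mathbb{N}$. The
set of all $e$ such that $S_e$ is infinite is $\Pi^0_2$-complete
(\cite[Chapter IV]{So}). We reduce it to our set.

By Demeyer's theorem \cite{Dem} every recursively enumerable relation
on $\FF_p[x]$ is diophantine over $\FF_p[x]$. We apply this to the set
of pairs $(x^e,x^N)$ with $N\in S_e$, and we substitute $x^e$ for the
first variable. In this way we compute from $e$ equations
$Q_j(y)\equiv 0$ as above, such that the values of $y_1$ in their
solutions are exactly the $x^N$ with $N\in S_e$. Let $\Lambda_e$ be
defined by (\ref{scaled}) together with (\ref{example}), where we set
$v=v_1$. Let $c_e$ be the zero solution. By Proposition
\ref{universal} it suffices to show that $c_e$ lifts over all
$\ZZ/p^n$ if and only if $S_e$ is infinite.

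Assume that $S_e$ is infinite, and let $n$ be given. For $N\in S_e$
the equations (\ref{scaled}) have a solution in $p\ZZ[x]$ with
$v_1=px^N$. If $N$ is large, part 2) of Lemma \ref{exlemma} completes
it to a lifting of $c_e$ over $\ZZ/p^n$.

Assume that $S_e$ is finite and that $c_e$ lifts over all $\ZZ/p^n$.
For $n\geq 3$ each lifting satisfies $v\equiv px^N$ modulo $p^2$ with
some $N\in S_e$. One value of $N$ occurs for infinitely many $n$. For
these $n$ we lift $u$ and $v$ to the compact ring $\ZZ_p[[x]]$ and
pass to a convergent subsequence. The limit solves the first equation
of (\ref{example}), and it satisfies $v\equiv px^N$ modulo $p^2$. This
contradicts part 3) of Lemma \ref{exlemma}.
\end{proof}


\end{document}
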